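# A short proof of the Chen–Kalashnikov rules for two-step flag varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Kalashnikov gave two positive tableau rules, by infusion and by diffusion, for multiplying a Schubert class of a two-step flag variety by a Grassmannian class. We give short proofs of all four of their main theorems. One statistic, entry plus content, governs the combinatorics, and both rules follow from the same computation. A closed formula for their quiver basis identifies it with the Schubert basis, with no use of a Pieri rule for flag varieties. We also extend the diffusion rule to Schur functions of arbitrary width.

## 1. The theorem

### 1.1 Definitions

We follow [CK]. The box $b$ in row $i$ and column $j$ has *content* $c(b)=j-i$. The *reading order* of a skew diagram takes the rows from top to bottom, each from right to left.

A *picture* is a bijection $f:D\to E$ of skew diagrams satisfying three conditions.

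- **(R1)** Writing in each box $f(b)$ the rank of $b$ in the reading order of $D$ gives a standard tableau $[f]$.
- **(R2)** If $b'$ is immediately left of $b$, then $f(b')$ is strictly right of and weakly above $f(b)$.
- **(R3)** If $b'$ is immediately below $b$, then $f(b')$ is strictly below and weakly left of $f(b)$.

The tableaux $[f]$ form the Remmel–Whitney set $\mathrm{RW}_E(D)$ of [CK].

A *vertex* is a pair of partitions. An *arrow* $U$ from $(\alpha,\beta)$ to $t(U)=(\gamma,\delta)$ is a picture $\beta/\delta\to\gamma/\alpha$. We include the empty arrow at each vertex. The *level* of a box $b\in\beta/\delta$ is
$$(\text{row of the image of } b)+c(b).$$

Fix $r\ge1$. A box is *heavy* if its level is at least $r$, and *light* otherwise. An arrow is heavy (or light) if all its boxes are, so the empty arrow is both. In the language of [CK], heavy arrows satisfy the $r$-th row rule, and light arrows "break" it, that is, satisfy the reverse row rule.

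In $\Lambda(x)\otimes\Lambda(y)$ put $s_{\alpha,\beta}=s_\alpha(x)s_\beta(y)$. Define bases $w_v$ and $\tau_v$ by
$$s_v=\sum_{U\text{ from }v}w_{t(U)},\qquad s_v=\sum_{U\text{ heavy from }v}\tau_{t(U)}.\tag{1}$$
Both systems are unitriangular, because a nonempty arrow decreases $|\beta|$.

**Infusion.** Let $T:\mu\to\lambda/\alpha$ be a picture and $U$ an arrow from $(\lambda,\beta)$. Slide $[U]$ by jeu de taquin into the boxes of $[T]$, in decreasing order of their labels. The result defines an arrow $\mathrm{Inf}_TU$ from $(\alpha,\beta)$.

**Diffusion.** Let $\mu*\beta$ be the skew diagram with $\mu$ placed southwest of $\beta$. Let $T:\mu*\beta\to\lambda$ be a picture and $U$ an arrow from $(\alpha,\lambda)$ to $(\gamma,\delta)$. Form a standard tableau $S$ of shape $\lambda$ by filling $\delta$ row by row with $1,\dots,|\delta|$, and filling $\lambda/\delta$ with the labels of $[U^{-1}]$ increased by $|\delta|$.

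There is a unique standard tableau of shape $\mu*\beta$ whose reading word has column-insertion tableau $S$ and recording tableau $[T]$. Its labels greater than $|\delta|$ name boxes of $\gamma/\alpha$. Those lying in $\beta$ define an arrow $\mathrm{Diff}_TU$ from $(\alpha,\beta)$.

Section 4 checks that both constructions do give arrows.

**The flag variety.** Let $n>N>k>0$. Let $\mathrm{Fl}$ be the variety of quotients $\mathbb C^n\twoheadrightarrow\mathcal Q_1\twoheadrightarrow\mathcal Q_2$ of ranks $N$ and $k$. Its Schubert classes are indexed by the set $\mathcal P$ of pairs with $\alpha\subseteq N\times(n-N)$ and $\beta\subseteq k\times(N-k)$.

Explicitly, $\sigma_{\alpha,\beta}$ is the class of the permutation $u_\alpha u'_\beta$. Here $u_\alpha\in S_n$ and $u'_\beta\in S_N$ are the Grassmannian permutations of shapes $\alpha$ and $\beta$, with possible descents at $N$ and $k$ respectively. Put $\sigma_v=0$ for $v\notin\mathcal P$. Let
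$$\epsilon:\Lambda(x)\otimes\Lambda(y)\to H^*(\mathrm{Fl})$$
evaluate $x$ and $y$ at the Chern roots of $\mathcal Q_1$ and $\mathcal Q_2$.

### 1.2 Statement

Differences of alphabets have their usual plethystic meaning.

**Theorem.**

**(A)** *We have $w_{\alpha,\beta}=s_\alpha(x)s_\beta(y-x)$. In particular, the bases $w_v$ and $s_v$ have the same structure constants.*

**(B)** *For all partitions $\mu,\alpha,\beta$,*
$$s_\mu(x)\,\tau_{\alpha,\beta}=\sum_\lambda\ \sum_{T:\,\mu\to\lambda/\alpha}\ \sum_{\substack{U\text{ heavy from }(\lambda,\beta)\\ \mathrm{Inf}_TU\text{ light}}}\tau_{t(U)},\tag{2}$$
$$s_\mu(y)\,\tau_{\alpha,\beta}=\sum_\lambda\ \sum_{T:\,\mu*\beta\to\lambda}\ \sum_{\substack{U\text{ heavy from }(\alpha,\lambda)\\ \mathrm{Diff}_TU\text{ light}}}\tau_{t(U)}.\tag{3}$$
*Moreover $\tau_{\mu,\varnothing}=s_\mu(x)$, and $\tau_{\varnothing,\mu}=s_\mu(y)$ if $\mu_1<r$.*

**(C)** *If $r=N-k+1$, then $\epsilon(\tau_v)=\sigma_v$ for every vertex $v$. Hence $\epsilon$ is surjective, and its kernel is spanned by the $\tau_v$ with $v\notin\mathcal P$.*

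**(D)** *Let $r=N-k+1$ and replace $\tau$ by $\sigma$. Then the right side of (2) equals $\sigma_{\mu,\varnothing}\,\sigma_{\alpha,\beta}$ for $(\mu,\varnothing)\in\mathcal P$. The right side of (3) equals $\sigma_{\varnothing,\mu}\,\sigma_{\alpha,\beta}$ for $(\varnothing,\mu)\in\mathcal P$.*

Parts (A)–(D) contain Theorems 1–4 of [CK]. There the terms with $U$ empty are written separately.

### 1.3 Previous work and what is new

Coskun [Co] and Buch, Kresch, Purbhoo and Tamvakis [BKPT] gave positive rules for all two-step structure constants, by Mondrian tableaux and by puzzles. Rules covering certain products of Schubert and Schur polynomials are due to Kogan [Ko], Knutson and Yong [KY], and Huang [Hu]. These rules count other objects. The only proof of the infusion and diffusion rules known to me is that of [CK].

From [CK] we keep the idea of splitting an arrow into a heavy and a light part, and the two bijections that occur in the statement. The simplifications are as follows.

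- In [CK], part (C) is deduced from the infusion rule. That rule is specialized to columns by an analysis of sliding paths, and an appendix matches the result with the flag Pieri rule through 012-strings. Here (C) is independent of (B). It follows from a closed formula for $\tau_v$, by evaluating an alternating sum in which only one term survives.
- The splitting of arrows needs two case analyses and their transposed versions in [CK]. Here it follows at once from reading a tableau by levels.
- The two product rules have different proofs in [CK]. Here they have a common proof, based on the fact that light entries move independently of heavy ones.
- Part (A) takes one line, in place of two inductions.

Formula (3) is proved in [CK] only for $\mu_1<r$. For wider $\mu$, products with $\tau_{\varnothing,\mu}$ can have negative coefficients [CK, §4.2]. We show that the same positive sum still computes the product with $s_\mu(y)$. It therefore applies to every Schubert class pulled back from the Grassmannian of rank $k$ quotients.

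## 2. Classical tools

"Tableau" means semistandard skew tableau. A word is *$\alpha$-dominant* if $\alpha$ plus the weight of each initial segment is a partition. A tableau is $\alpha$-dominant if its reading word is.

We use the following standard facts. None of them involves the row rule.

**(K) Knuth equivalence** [F, Chapters 2, 3, 5 and Appendix A]. Jeu de taquin slides and column insertion commute with standardization. A slide does not affect whether a tableau is $\alpha$-dominant. A word is $\alpha$-dominant if and only if its column-insertion tableau is. The same holds for dominance of the subword formed by an interval of the alphabet.

**(S) Switching** [Ha, BSS]. Let $A,B$ be standard tableaux of shapes $\lambda/\alpha$ and $\nu/\lambda$. Slide $B$ into the boxes of $A$ in decreasing order, obtaining $B'$. Put each label of $A$ in the box vacated by its slide, obtaining $A'$. Then $(A,B)\mapsto(B',A')$ is an involution.

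**(I) Insertion** [Wh, RW]. Column insertion of the reading word is a bijection from tableaux of shape $\mu*\beta$ to pairs consisting of a tableau of some straight shape $\lambda$ and a picture $T:\mu*\beta\to\lambda$. The recording tableau is $[T]$. If the two pieces are $P$ and $V$, of shapes $\mu$ and $\beta$, the insertion tableau $P\cdot V$ is obtained by column-inserting the reading word of $P$ into $V$. In particular, $s_\mu s_\beta=\sum_T s_\lambda$.

**(J) Flagged Jacobi–Trudi** (Gessel; see [Wa]). Let $\beta$ have at most $\ell$ rows, and let $1\le\phi_1\le\dots\le\phi_\ell$. The tableaux of shape $\beta$ whose entries in row $i$ are at most $\phi_i$ have generating function
$$\det\big(h_{\beta_i-i+j}(x_1,\dots,x_{\phi_i})\big)_{i,j\le\ell}.$$

**(P) Schubert polynomials** [M1; F, Chapter 10]. Put $(z|a)^d=(z-a_1)\cdots(z-a_d)$. If the Lehmer code $(d_i)$ of a permutation $p$ is weakly decreasing, then $\mathfrak S_p(z;a)=\prod_i(z_i|a)^{d_i}$. If $p(i)>p(i+1)$, then $\partial_i\mathfrak S_p=\mathfrak S_{ps_i}$, where $\partial_i$ is the divided difference in $z_i,z_{i+1}$.

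The Schubert class of $p$ in $H^*(\mathrm{Fl})$ is $\mathfrak S_p(z;0)$, with $z_1,\dots,z_k$ the Chern roots of $\mathcal Q_2$ and $z_1,\dots,z_N$ those of $\mathcal Q_1$. Also $s_\gamma(\mathcal Q_1)=0$ unless $\gamma\subseteq N\times(n-N)$.

## 3. Reading a tableau by levels

In any filling $U$ of a skew diagram, call $U(b)+c(b)$ the *level* of the entry in $b$. This statistic is familiar from factorial Schur functions [M2]. A filling is semistandard exactly when its levels increase strictly along rows and weakly down columns. We call entries and tableaux heavy or light as before.

Fix a letter $i$. In a tableau, an $i$ and an $i+1$ in the same column form a *pair*. The other entries $i$ and $i+1$ are *free*. We will use the following observation twice.

> $(*)$ From left to right, the free entries move weakly upward, and their contents and levels strictly increase.

Indeed, let $b,b'$ hold free entries, with $b$ left of $b'$. If $b$ were strictly above $b'$, the box in the row of $b$ and the column of $b'$ would hold an entry at least $i$ and less than $U(b')$. Then $b'$ would be paired. So $b$ is weakly below $b'$, and strictly below if $U(b)>U(b')$. This gives $(*)$.

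**Lemma 1.** *For a tableau $U$ and a partition $\alpha$, the following are equivalent.*

- *(a) $U$ is $\alpha$-dominant.*
- *(b) For each $j$, $\alpha$ plus the weight of the columns $\ge j$ is a partition.*
- *(c) For each $m$, $\alpha$ plus the weight of the entries of level $\ge m$ is a partition.*

*Proof.* The conditions describe three ways to read $U$. Fix $i$ and follow $\nu_i-\nu_{i+1}$, where $\nu$ is $\alpha$ plus the weight read so far. By $(*)$, all three readings meet the free entries one at a time, from right to left.

In (b) and (c), the two entries of a pair are read together. In (a), the $i$ of a pair is read first, and no free entry is read before its partner. (An $i$ to the left of a paired $i$ in its row is paired, as is an $i+1$ to the right of a paired $i+1$.) So pairs can be ignored in all three tests, and the tests agree. ∎

The next lemma is the classical dictionary between pictures and tableaux [Z, vL]. We include its proof.

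**Lemma 2.** *The inverse of a picture is a picture. Filling each $b\in D$ with the row of $f(b)$ is a bijection from pictures $f:D\to\gamma/\alpha$ to $\alpha$-dominant tableaux of shape $D$ and weight $\gamma-\alpha$. The standardization of this tableau is $[f^{-1}]$.*

*Proof.* For a tableau $U$ of shape $D$ and weight $\gamma-\alpha$, let $f_U$ send the $m$-th letter $i$ from the right to the box $(i,\alpha_i+m)$.

For a bijection $f$, conditions (R1) and (R2) on $f^{-1}$ say that $[f^{-1}]$ is the standardization of such a $U$, that is, $f=f_U$. Condition (R3) on $f_U^{-1}$ says that the $m$-th $i+1$ from the right is weakly left of (hence strictly below) the $(m-\alpha_i+\alpha_{i+1})$-th $i$, whenever this index is positive. This is Lemma 1(b). So $f^{-1}$ is a picture exactly when $f=f_U$ with $U$ $\alpha$-dominant.

In that case $f$ is also a picture. Adding the boxes $f(b)$ to $\alpha$ in the reading order of $D$ gives a chain of partitions, which yields (R1) and (R2). By Lemma 1(b), the images of one column of $D$ are ends of rows of a single partition, which yields (R3). Exchanging $f$ and $f^{-1}$ gives the converse. ∎

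From now on we also regard an arrow from $(\alpha,\beta)$ as an $\alpha$-dominant tableau $U$ of some shape $\beta/\delta$. Its target is $(\alpha+\operatorname{wt}U,\delta)$, and the two definitions of level agree.

By Lemma 2, the tableaux $[f]$ of pictures with domain $\beta/\delta$ are the standardizations of the $\delta$-dominant tableaux of weight $\beta-\delta$. So by (K), *sliding $[f]$ gives another picture with the same domain*.

**Lemma 3 (splitting).** *Let $U^+$ and $U^-$ be the heavy and light parts of an arrow $U$. Then $U\mapsto(U^+,U^-)$ is a bijection from arrows $v\to v'$ to paths from $v$ to $v'$ consisting of a heavy arrow followed by a light arrow.*

*Proof.* By the description of semistandardness in terms of levels, a tableau of shape $\beta/\delta$ is the same thing as a heavy tableau of some shape $\beta/\beta'$ together with a light tableau of shape $\beta'/\delta$. By Lemma 1(c), $U$ is $\alpha$-dominant if and only if $U^+$ is $\alpha$-dominant and $U^-$ is $(\alpha+\operatorname{wt}U^+)$-dominant. ∎

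The heavy copies of a letter lie to the right of the light copies. So, as pictures, $U^+$ and $U^-$ are restrictions of $U$.

Now take $N$ variables $x_1,\dots,x_N$. Put $\rho=(N-1,\dots,0)$ and $\Delta(x)=\prod_{i<j}(x_i-x_j)$, and define
$$\pi(F)=\Delta(x)^{-1}\sum_{q\in S_N}\operatorname{sgn}(q)\,q(x^\rho F),$$
where $q$ permutes the $x_i$. Then $\pi$ is linear over polynomials symmetric in $x$, and $\pi(x^\gamma)=s_\gamma(x)$ for a partition $\gamma$.

**Lemma 4.** *Let $\alpha$ have at most $N$ rows. Let $U$ range over the light tableaux of a given shape with entries at most $N$. Then*
$$\pi\Big(x^\alpha\sum_Ux^{\operatorname{wt}U}\Big)=\sum_{U\ \alpha\text{-dominant}}s_{\alpha+\operatorname{wt}U}(x).$$

This is a flagged Littlewood–Richardson rule of the kind studied in [KRSV]. We only need to observe that Stembridge's involution [St] preserves lightness.

*Proof.* Suppose $U$ is not $\alpha$-dominant. Take the largest $j$ such that $\nu=\alpha+\operatorname{wt}(\text{columns}\ge j)$ is not a partition, and then the least $i$ with $\nu_i<\nu_{i+1}$. Column $j$ contains a free $i+1$, and $\nu_{i+1}=\nu_i+1$.

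Apply the Bender–Knuth involution to the columns $<j$: in each row, replace the string $i^e(i+1)^{e'}$ of free entries by $i^{e'}(i+1)^e$. The result is a tableau, since column $j$ contains no $i$. It is light: by $(*)$, each changed box has smaller content than the light $i+1$ in column $j$, and its new entry is at most $i+1$.

The indices $j,i$ are unchanged, so this is an involution. Since $\nu+\rho$ has equal coordinates in positions $i$ and $i+1$, the involution exchanges these coordinates of $\alpha+\operatorname{wt}U+\rho$. Thus the nondominant terms cancel under $\pi$, and fixed points contribute zero. ∎

For large $r$, Lemma 4 is the ordinary Littlewood–Richardson rule. By Lemma 2 it reads
$$s_\alpha s_D=\sum_\gamma\ \sum_{f:\,D\to\gamma/\alpha}s_\gamma.\tag{4}$$

**Proof of (A).** By the coproduct formula for Schur functions and (4),
$$s_\alpha(x)s_\beta(y)=\sum_\delta s_\alpha(x)s_{\beta/\delta}(x)\,s_\delta(y-x)=\sum_{U:(\alpha,\beta)\to(\gamma,\delta)}s_\gamma(x)s_\delta(y-x).$$
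So the elements $s_\gamma(x)s_\delta(y-x)$ solve the system defining the $w_{\gamma,\delta}$. ∎

Lemma 3 now gives
$$\tau_{\alpha,\beta}=\sum_{\substack{U:(\alpha,\beta)\to(\gamma,\delta)\\ U\text{ light}}}s_\gamma(x)\,s_\delta(y-x).\tag{5}$$
Indeed, substituting the right side of (5) into the second system in (1) produces the first.

## 4. The product rules

Fix $\mu$ and $v=(\alpha,\beta)$. Consider all pairs $(T,U)$ as in (2), or as in (3), with no heavy or light conditions imposed. In each case we describe a bijection
$$(T,U)\longleftrightarrow(V,P).$$
Here $V$ is the arrow $\mathrm{Inf}_TU$ or $\mathrm{Diff}_TU$, and it ranges over all arrows from $v$. The object $P$ ranges over a set of *continuations* that depends only on $t(V)$. Each continuation has an endpoint $t(P)$, and $t(P)=t(U)$.

Call $(V,P)$ *good* if the corresponding $U$ is heavy. Since $t(V^-)=t(V)$, the pair $(V^-,P)$ is a pair of the same kind at the vertex $t(V^+)$. The key fact, in both cases, is
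$$(V,P)\text{ is good}\iff(V^-,P)\text{ is good}.\tag{6}$$

### 4.1 Infusion

A continuation at $(\gamma,\delta)$ is a picture $P:\mu\to\nu/\gamma$, with endpoint $(\nu,\delta)$. Since slides preserve pictures, switching (S) gives the bijection $([T],[U])\leftrightarrow([V],[P])$. Undoing the slides, we recover $[U]$ from $[V]$ by reverse slides into the boxes of $[P]$ in increasing order.

The pictures $V$ and $V^-$ have the same light part, and an arrow is heavy when its light part is empty. So (6) follows by repeated use of the next lemma.

**Lemma 5.** *After a reverse slide into a given box, the light part of a picture depends only on its light part before the slide.*

*Proof.* Regard the entries of $[f]$ as the boxes of the domain, ordered by the reading order. The level of an entry $b$ is $c(b)$ plus the row it occupies.

If $b$ is immediately above or left of $b'$ in $[f]$, then $c(b)>c(b')$, by (R2) and (R3) for $f^{-1}$. Their rows differ by at most one, so the level of $b$ is at least that of $b'$. Hence the upper and left neighbours of a heavy entry are heavy.

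Suppose the hole has both an upper and a left neighbour, and that $b'$ moves while $b$ stays. In the resulting picture $b$ is immediately above or left of $b'$, so $c(b)>c(b')$. Before the move their rows differed by one, so the level of $b$ was at least that of $b'$. Thus a light neighbour always moves in preference to a heavy one.

As long as the hole has a light neighbour, it therefore travels as if the heavy entries were erased. After that only heavy entries move. They move right or down, and so remain heavy. ∎

### 4.2 Diffusion

Use the alphabet $\bar1<\bar2<\cdots<1<2<\cdots$, and declare all barred entries light. A word is *$(\gamma,\delta)$-dominant* if its unbarred subword is $\gamma$-dominant and its barred subword is $\delta$-dominant.

Pad an arrow of shape $\beta/\delta$ by filling row $i$ of $\delta$ with the letter $\bar i$. This is the only $\varnothing$-dominant tableau of shape $\delta$ in barred letters. So arrows from $(\alpha,\beta)$ become exactly the $(\alpha,\varnothing)$-dominant tableaux of straight shape $\beta$.

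A continuation at $(\gamma,\delta)$ is a $(\gamma,\delta)$-dominant tableau $P$ of shape $\mu$. Its endpoint is obtained by adding its unbarred and barred weights to $\gamma$ and $\delta$.

Apply (I), writing $U=P\cdot V$ with recording tableau $[T]$. By (K), $U$ is $(\alpha,\varnothing)$-dominant exactly when the reading word of $V$ followed by that of $P$ is. This says that $V$ is an arrow from $(\alpha,\beta)$ and $P$ is a continuation at $t(V)$. So we have the required bijection.

By Lemma 2, the standardization of the padded $U$ is the tableau $S$ of §1.1. Insertion commutes with standardization, so $V=\mathrm{Diff}_TU$.

The arrow $U$ is heavy when its light part contains only barred letters. So (6) follows by repeated use of the next lemma.

**Lemma 6.** *After column insertion of a given letter, the light part of a straight tableau depends only on its light part before the insertion.*

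*Proof.* A letter arriving at a column replaces the topmost entry at least as large, or goes at the bottom if there is none. The bumped letter lands weakly higher in the next column, hence in a box of greater content.

So a bumped heavy entry is heavy where it lands. Any entry it replaces is at least as large, and was therefore heavy too. Once a heavy entry is bumped, the light parts of all later columns are unchanged.

The light entries of a column form its top segment. Let a letter $e$ arrive at the column, and let $b$ be the box just below this segment. There are three cases.

1. Some light entry is at least $e$. Then $e$ replaces the topmost such entry and is light there. That entry passes to the next column.
2. All light entries are less than $e$, and $e$ would be light in $b$. Then $b$ is empty or holds a heavy, hence larger, entry. So $e$ lands in $b$.
3. All light entries are less than $e$, and $e$ would be heavy in $b$. Afterwards $b$ holds either $e$ or its old heavy entry, so the light segment is unchanged.

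In cases 2 and 3, the insertion ends or a heavy entry is bumped. The case that occurs, and its effect on the light part, depend only on $e$ and the light entries. ∎

### 4.3 Proof of (B)

Let $g$ be $s_\mu(x)$ or $s_\mu(y)$, and let $R_v$ be the right side of (2) or (3) accordingly. Thus $R_v$ is the sum of $\tau_{t(P)}$ over the good pairs $(V,P)$ at $v$ with $V$ light.

Expand $g\,s_v$ as a sum over $T$, using (4) or (I), and then expand each term by (1). By the bijection, Lemma 3 and (6),
$$g\,s_v=\sum_{(V,P)\text{ good}}\tau_{t(P)}
=\sum_{V^+}\ \sum_{(V^-,P)\text{ good}}\tau_{t(P)}
=\sum_{V^+\text{ heavy from }v}R_{t(V^+)}.$$
On the other hand, multiplying (1) by $g$ gives
$$g\,s_v=\sum_{V^+\text{ heavy from }v}g\,\tau_{t(V^+)}.$$
These identities hold for every $v$, so unitriangularity gives $g\,\tau_v=R_v$. This proves (2) and (3).

No nonempty arrow leaves $(\mu,\varnothing)$, so $\tau_{\mu,\varnothing}=s_\mu(x)$. A nonempty arrow from $(\varnothing,\mu)$ contains a letter $1$, whose level is at most $\mu_1$. If $\mu_1<r$, such an arrow is not heavy, so $\tau_{\varnothing,\mu}=s_\mu(y)$. ∎

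**Example.** Take $r=2$, $v=((1),(1))$ and $\mu=(2)$, which violates the width restriction of [CK]. The good pairs $(V,P)$ with $V$ light are
$$(\bar1,\bar1\bar1),\quad(\bar1,\bar1\bar2),\quad(\bar1,\bar21),\quad(\bar1,\bar22),\quad(1,\bar1\bar1),\quad(1,\bar11).$$
Hence $s_2(y)\,\tau_{1,1}=\tau_{1,3}+\tau_{1,21}+\tau_{2,11}+\tau_{11,11}+\tau_{2,2}+\tau_{3,1}$.

## 5. Identification with Schubert classes

We prove (C). Let $r=N-k+1$.

Two vanishing statements follow directly from (5).

- Suppose $\alpha\not\subseteq N\times(n-N)$. Then $\epsilon$ kills every $s_\gamma(x)$ with $\gamma\supseteq\alpha$.
- Suppose $\beta_1>N-k$. Then the box $(1,\beta_1)$ cannot hold a light entry, so every $\delta$ in (5) has $\delta_1>N-k$. The alphabet $x-y$ evaluates to the $N-k$ Chern roots of $\ker(\mathcal Q_1\to\mathcal Q_2)$. So $\epsilon$ kills $s_\delta(y-x)=\pm s_{\delta^{\mathsf t}}(x-y)$, where $\delta^{\mathsf t}$ is the conjugate partition.

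Assume neither case holds. Take independent variables $x_1,\dots,x_N,z_1,\dots,z_N$. Set $y=(z_1,\dots,z_k)$, and set $x_i=0$ for $i>N$. To apply $\epsilon$, we then substitute $x=z$ and evaluate at Chern roots. Put
$$a=(x_N,\dots,x_1),$$
and let $\omega_m$ be the longest element of $S_m$.

**Step 1: a closed formula.** By (5) and Lemma 4,
$$\tau_{\alpha,\beta}=\pi(x^\alpha G),\qquad G=\sum_\delta s_\delta(y-x)\sum_{\substack{U\text{ light tableau}\\ \text{of shape }\beta/\delta}}x^{\operatorname{wt}U}.$$
A row is light exactly when its last entry is. So $U$ is light exactly when its entries in row $i$ are at most
$$\phi_i=N-k+i-\beta_i.$$
These bounds are positive and increasing.

Apply (J) with an extra alphabet placed before the $x_i$ and allowed in every row. The resulting identity is symmetric in the extra alphabet and holds for any size of it, so we may specialize that alphabet to $y-x$. With $\ell$ the larger of $k$ and the number of rows of $\beta$, we obtain
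$$G=\det\big(h_{\beta_i-i+j}(y-x+x_1+\dots+x_{\phi_i})\big)_{i,j\le\ell}.\tag{7}$$

**Step 2: evaluating the determinant.** This is the Kempf–Laksov determinant [KL]. We evaluate it directly, which also gives the remaining vanishing statement.

For $i\le\min(\ell,k+1)$, put $d_i=N-\phi_i=\beta_i+k-i\ge0$. The alphabet in row $i$ of (7) is then $y-a_1-\dots-a_{d_i}$. So the $(i,j)$ entry is the coefficient of $\zeta^{-1}$ in the expansion at infinity of
$$\frac{\zeta^{j-1}(\zeta|a)^{d_i}}{(\zeta-z_1)\cdots(\zeta-z_k)}.$$
Summing residues, this entry equals
$$\sum_{m=1}^k (z_m|a)^{d_i}\cdot\frac{z_m^{\,j-1}}{\prod_{l\le k,\ l\ne m}(z_m-z_l)}.$$

If $\beta$ has more than $k$ rows, the first $k+1$ rows of the matrix therefore lie in the span of $k$ vectors. Then $G=0$ and $\epsilon(\tau_{\alpha,\beta})=0$.

Otherwise $(\alpha,\beta)\in\mathcal P$ and $\ell=k$. The matrix is a product of two $k\times k$ matrices, and the second has determinant $1/\Delta(z_1,\dots,z_k)$. Hence
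$$G=\frac{\det\big((z_m|a)^{d_i}\big)}{\Delta(z_1,\dots,z_k)}=\partial_{\omega_k}\prod_{i\le k}(z_i|a)^{d_i}=\mathfrak S_{u'_\beta}(z;a).$$
The last equality follows from (P), because $u'_\beta\omega_k$ has code $(d_1,\dots,d_k)$.

**Step 3: setting $x=z$.** We claim that, for every $p\in S_N$,
$$\pi\big(x^\alpha\,\mathfrak S_p(z;a)\big)\Big|_{x=z}=\mathfrak S_{u_\alpha p}(z;0).\tag{8}$$

For $p=\omega_N$, we have $\mathfrak S_p(z;a)=\prod_{i<j}(z_i-x_j)$. The substitution $x_j=z_{q(j)}$ kills this product unless $q(j)\ge j$ for all $j$, that is, unless $q$ is the identity. So just one term of $\pi$ survives, and it equals $z^{\alpha+\rho}$. This is the right side of (8), because $u_\alpha\omega_N$ has code $\alpha+\rho$.

For $i<N$, the operator $\partial_i$ acts only on $z$, so it commutes with $\pi$. On polynomials symmetric in $x$, it also commutes with the substitution $x=z$. Since $u_\alpha$ is increasing on $\{1,\dots,N\}$, the permutations $p$ and $u_\alpha p$ have the same descents below $N$. Applying divided differences to the case $p=\omega_N$ therefore proves (8) for all $p$.

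Taking $p=u'_\beta$ gives $\epsilon(\tau_{\alpha,\beta})=\sigma_{\alpha,\beta}$. The Schubert classes form a basis of $H^*(\mathrm{Fl})$, so the assertions about the image and kernel follow. This proves (C). ∎

**Proof of (D).** Apply $\epsilon$ to (B) and use (C), noting that $(\varnothing,\mu)\in\mathcal P$ implies $\mu_1\le N-k<r$. ∎
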